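# Exact Dicke cascades in wave-mediated cooperative tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that two walking droplets may tunnel between wells at a rate that oscillates with their separation, in qualitative analogy with superradiance. We make the analogy exact and extend it to any number $N$ of droplets. In the stroboscopic pilot-wave model with random forcing, we prove that the rate of escape from a narrow well over a ramp-shaped barrier is asymptotically linear in the local wave slope. A droplet pair then reproduces the full emission-time statistics of two atoms, with superradiant and subradiant rates $\Gamma_0(1\pm\beta\sin k_FL)$ at separation $L$. An array reproduces Dicke's $N$-atom cascade. We also determine the peak of the collective burst to within a universal factor, and find that wave memory changes its scaling from $N^2$ to $N^{3/2}$.

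## Introduction

Quantum theory prescribes the probability that an emitter decays. In a classical system, such a probability must be deduced from trajectories. Superradiance provides a demanding comparison between the two descriptions, because its statistics are known exactly.

Dicke [1] considered $N$ excited atoms coupled identically to one field. Once $n$ photons have been emitted, the next appears at the rate

$$\Gamma_0\,(N-n)(n+1),\tag{1}$$

where $\Gamma_0$ is the single-atom rate. The resulting burst has a peak intensity of order $N^2\Gamma_0$ [2].

Two atoms a distance $R$ apart decay through either their symmetric or their antisymmetric state, at rates $\Gamma_\pm=\Gamma_0(1\pm f)$ [3]. The function $f(R)$ oscillates with distance, as was observed with trapped ions [4]. In a waveguide, $f=\beta\cos kR$, where $\beta$ is the fraction of the emission that is guided [5]. If both atoms are initially excited, the joint probability density of the channel $\pm$ and the emission times $t_1<t_2$ is

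$$P_\pm(t_1,t_2)=\Gamma_\pm^2\,e^{-2\Gamma_0t_1-\Gamma_\pm(t_2-t_1)}.\tag{2}$$

We ask three things of a quantitative classical analog. First, its transition rates should be derived from its equations of motion. Second, a pair should obey Eq. (2) as its separation is varied. Third, an array should obey Eq. (1).

Droplets walking on a vibrating bath [6,7] are natural candidates, since they tunnel unpredictably across barriers [8,9]. Papatryfonos *et al.* [10] simulated two droplets, each confined to a pair of cavities. They found that the tunneling probability rises and falls with the length of a cavity coupling the two subsystems. Related modulations were later observed in the ejection of drops from two cavities, where the waiting times were fitted with a first-passage model [11], and from one cavity near a reflector [12]. Tunneling pairs have also been used to study Bell correlations [13,14]. These studies are numerical or experimental, involve at most two emitters, and recover neither Eq. (1) nor Eq. (2).

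Outside hydrodynamics, classical nonlinear oscillators are known to produce bursts by phase synchronization [15]. Dicke's mixed state has recently been shown to be a mixture of product states [16], and has been represented by a classical diffusion [17]. The latter results start from the quantum master equation. We start instead from Newton's law for particles that make discrete transitions.

We here meet all three requirements in an asymptotic regime of the stroboscopic pilot-wave model. The idea is to shape the barrier so that the tunneling rate inherits the superposition principle of the waves.

## Mathematical Model and Analytical Method

We use the stroboscopic model [18] with double-well confinement, as did López *et al.* [14] for two droplets, and with the random forcing of Nguyen and Oza [19]. Droplet $j=1,\dots,N$ has position $X_j=e_j+u_jq_j$, where $u_j=\pm1$ orients its subsystem. Its excited well lies at $q_j=0$ and its ground well at $q_j=d$. The dynamics are

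$$m\ddot q_j+\epsilon\dot q_j=-U_\epsilon'(q_j)-\partial_qh_j(q_j,t)+\sqrt{2\epsilon T}\,\dot B_j,\tag{3}$$

$$M\,\partial_t\eta=-\eta+\sum_{l=1}^N W(x,X_l(t)),\qquad h_j(q,t)=\eta(e_j+u_jq,t).\tag{4}$$

Here $\eta(x,t)$ is the wave elevation expressed as a potential energy, $M$ is the memory time, $\epsilon$ is the drag coefficient and $T$ is the noise level. The $B_j$ are independent Brownian motions. The kernel $W(x,y)$ is the steady wave of a droplet bouncing at $y$. It may be any smooth bounded function with bounded derivatives. The droplets start at rest in their wells, with the corresponding steady wave. We set $m=0$ for now and restore inertia in Proposition 3.

We write $\theta_j=0$, or $|+\rangle$, if the last of the two points $0,d$ visited by $q_j$ was $0$. Otherwise we write $\theta_j=1$, or $|-\rangle$. A *tunneling event* is a change of $\theta_j$. The *record* is the list of event times and droplet labels. Convergence of records means convergence in distribution on bounded time intervals.

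We consider deep wells and measure time on the scale of their lifetime, so that $\epsilon\to0$. The potentials $U_\epsilon$ are smooth, increase away from $[0,d]$, and satisfy three conditions as $\epsilon\to0$.

- **(H1) Narrow wells.** The measure $(\epsilon/T)e^{-U_\epsilon/T}dq$ converges weakly to $Z_0\delta_0+Z_d\delta_d$, with $Z_0,Z_d>0$.
- **(H2) Limiting barrier.** On $[0,d]$, the measure $e^{U_\epsilon/T}dq$ converges weakly to a finite nonzero measure $\rho$ with no atom at $0$ or $d$.
- **(H3) Confining walls.** The integrals of $\epsilon\, e^{[U_\epsilon(y)-U_\epsilon(z)]/T}$ over $\{z<y<0\}$ and over $\{d<y<z\}$ tend to zero.

**Proposition 1.** *As $\epsilon\to0$, the record converges to that of the following reduced process. The wave obeys Eq. (4) with each droplet placed in its current well, $X_l=e_l+u_l\theta_ld$. Droplet $j$ leaves the excited and ground wells at the respective rates*

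$$\Gamma^\downarrow_j=\Big[Z_0\!\int\! e^{[h_j(q,t)-h_j(0,t)]/T}\rho(dq)\Big]^{-1},\qquad \Gamma^\uparrow_j=\Big[Z_d\!\int\! e^{[h_j(q,t)-h_j(d,t)]/T}\rho(dq)\Big]^{-1}.\tag{5}$$

These are Kramers rates in the instantaneous wave field [20], and such two-state reductions are familiar for externally driven wells [21]. Here the field depends on the past of every droplet, so we give a proof in the Supplemental materials.

We now choose the barrier. The excited well sits immediately behind a crest, from which a ramp of slope $-F_0$ descends over a length $w<d$:

$$\rho(dq)=e^{-F_0q/T}\,dq\ \text{ on }[0,w],\qquad Z_0=\frac{F_0}{T\Gamma_0}.$$

Explicit potentials with these limits are given in the Supplemental materials.

**Lemma 2.** *Let $F=F_0-\partial_qh_j(0,t)$ and $c_2=\sup|\partial_x^2\eta|$. For some $\vartheta\in[0,1]$ and $\vartheta'\in[-1,1]$,*

$$\Gamma_j^\downarrow=\frac{\Gamma_0}{F_0}\Big(\max\{F,0\}+\vartheta\,\frac Tw\Big)\,e^{\vartheta'c_2w^2/2T}.\tag{6}$$

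*Proof.* Replacing $h_j$ by its tangent at $0$ changes the exponent in Eq. (5) by at most $c_2w^2/2T$. For the tangent, integration gives the rate $(\Gamma_0/F_0)F/(1-e^{-s})$, where $s=Fw/T$. This has the form of Goldman's constant-field flux [22]. Finally,

$$\frac{s}{1-e^{-s}}-\max\{s,0\}=\frac{|s|}{e^{|s|}-1}\in[0,1].\qquad\square$$

We shall use a standard coupling bound. Two jump processes with history-dependent rates can be run on the same Poisson clocks. The probability that their records differ is then at most the expected time integral of the summed absolute differences of their rates, evaluated along the history of either one.

The *ramp limit* consists of taking $\epsilon\to0$, then $Z_d\to\infty$, then $T\to0$ with $w\propto T^{2/3}$. The wave and its derivatives are bounded independently of these parameters. The second step therefore sends $\Gamma^\uparrow_j$ to zero uniformly, and the third removes both errors in Eq. (6) uniformly. By Proposition 1 and the coupling bound, the record converges to that of a process in which each droplet tunnels at most once, at the rate

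$$\Gamma_j(t)=\Gamma_0\max\Big\{1-\frac{u_j\,\partial_x\eta(e_j,t)}{F_0},\;0\Big\}.\tag{7}$$

In this process the wave is

$$\eta(x,t)=\sum_l\big[(1-p_l)\,W(x,e_l)+p_l\,W(x,e_l+u_ld)\big],\qquad M\dot p_l=\theta_l-p_l.\tag{8}$$

Thus the slope of the ramp sets the spontaneous rate, and the waves of the other droplets add to it or subtract from it.

## Results

Unless stated otherwise, we take the one-dimensional kernel $W=A\cos k_F(x-y)$ of Ref. [14], with Faraday wavelength $\lambda_F=2\pi/k_F$. The coupling strength is

$$\beta=Ak_F/F_0\in(0,1].$$

All droplets start in the excited state. A stationary droplet's own wave is flat beneath it, so an isolated droplet tunnels at the rate $\Gamma_0$.

We first consider two subsystems facing the same way, each half a wavelength long.

**Theorem 1 (two droplets).** *Let $u_1=u_2=1$, $d=\lambda_F/2$ and $e_2-e_1=L>d$. Set $f=\beta\sin k_FL$. In the ramp limit, the law of the record is within total variation distance $2|f|\Gamma_0M$ of the two-atom law (2). The channel is $+$ if droplet 2 tunnels first, and $-$ otherwise.*

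*Proof.* Moving a source by half a wavelength reverses the sign of its wave. Equation (8) therefore reads

$$\eta=A\sum_l(1-2p_l)\cos k_F(x-e_l).$$

By Eq. (7), the droplets tunnel, while excited, at the rates

$$\Gamma_1=\Gamma_0\big[1-(1-2p_2)f\big],\qquad \Gamma_2=\Gamma_0\big[1+(1-2p_1)f\big].$$

Replacing $p_l$ by $\theta_l$ gives the following Markov chain.

| Droplet state | Atomic state | Rate of droplet 1 | Rate of droplet 2 |
|---|---|---|---|
| $\lvert++\rangle$ | both excited | $\Gamma_-$ | $\Gamma_+$ |
| $\lvert+-\rangle$ | symmetric | $\Gamma_+$ | 0 |
| $\lvert-+\rangle$ | antisymmetric | 0 | $\Gamma_-$ |
| $\lvert--\rangle$ | both in the ground state | 0 | 0 |

Since $\Gamma_++\Gamma_-=2\Gamma_0$, the record of this chain has the density (2). The true rates agree with the table until the first event, at time $t_1$. Thereafter they differ from it by $2|f|\Gamma_0e^{-(t-t_1)/M}$. Integrating and applying the coupling bound proves the claim. $\square$

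As $M\to0$, one geometry thus reproduces the waveguide cascade at every separation, with $kR=k_FL-\pi/2$. Both decay channels appear with the correct branching ratio. When $|f|=1$, one of the two singly excited configurations is dark.

Other kernels and orientations follow from Eq. (7) in the same way, again as $M\to0$. For $W=AJ_0(k_F|x-y|)$, the first-step rates are $\Gamma_0[1\pm\beta J_1(k_FL)]$ and the second-step rates are $\Gamma_0[1\mp\beta J_1(k_FL\pm\pi)]$. Since $J_1(z\pm\pi)=-J_1(z)+O(z^{-3/2})$, the table holds with $f=\beta J_1(k_FL)$, up to relative corrections of order $(k_FL)^{-3/2}$. The oscillation then has a decaying envelope.

In the mirror-image arrangement of Ref. [10], the excited wells are the inner ones, a distance $L$ apart. For an even kernel $W=\mathcal W(x-y)$, droplet 2 then tunnels at the rate $\Gamma_0\max\{1-\mathcal W'(L+\theta_1d)/F_0,\,0\}$. This rate oscillates about $\Gamma_0$ with the wave slope, and tends to $\Gamma_0$ once the wave has decayed.

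We next consider an array. Let $n=\sum_l\theta_l$ be the number of droplets that have tunneled.

**Theorem 2 ($N$ droplets).** *Let $u_j=1$ and $d=3\lambda_F/4$, and let the $e_j$ be distinct integer multiples of $\lambda_F$. In the ramp limit, $n$ increases by one at the rate*

$$\Gamma_0\,(N-n)(1+\beta a),\qquad M\dot a=n-a,\quad a(0)=0.\tag{9}$$

*For $\beta=1$, the joint law of the $N$ tunneling times is within total variation distance $\tfrac12N(N-1)\Gamma_0M$ of the law of the $N$ emission times in Dicke's cascade (1).*

*Proof.* With $a=\sum_lp_l$, Eq. (8) becomes

$$\eta=A\big[(N-a)\cos k_Fx-a\sin k_Fx\big].$$

Hence $\partial_x\eta(e_j)=-Ak_Fa$ for every $j$, and Eq. (7) gives Eq. (9).

For $\beta=1$, the rates (9) and (1) differ by $\Gamma_0(N-n)(n-a)$. If $t_i$ is the time of the $i$th event, then $n-a=\sum_{i\le n}e^{-(t-t_i)/M}$, and $N-n\le N-i$ after $t_i$. The time integral of the difference is therefore at most $\Gamma_0M\sum_i(N-i)$, which is the stated bound. $\square$

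The mechanism is simple. An excited droplet leaves the surface flat at every excited well. A droplet that has tunneled tilts the surface at all of these wells by the same amount, and so adds one unit to each remaining rate. Equation (9) also holds for a cavity with a single standing mode, $W=A\sin k_Fx\,\sin k_Fy$, since then $\eta=-Aa\sin k_Fx$.

The shape of the barrier is essential. For a sharply peaked barrier at a distance from the well, $\rho$ is a point mass. As $M\to0$, Eq. (5) then makes the rate per droplet in the array a geometric sequence in $n$, which cannot equal $\Gamma_0(n+1)$ for $N\ge3$. More generally, under a uniform added force, $1/\Gamma^\downarrow$ is proportional to the Laplace transform of $\rho$. By uniqueness of that transform, the exponential is the only measure on the half-line that gives a law of the form $\Gamma^\downarrow\propto F_0+\text{force}$.

We now allow any memory time. Equation (9) defines a self-exciting process with a finite population [23]. Let $I(t)=d\langle n\rangle/dt$ be its mean intensity, and let $\nu$ be the positive root of

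$$\nu(1+\nu M)=\beta N\Gamma_0.\tag{10}$$

**Theorem 3 (height of the burst).** *For all $N\ge1$, $M>0$ and $0<\beta\le1$,*

$$N\max\Big\{\Gamma_0,\frac{\nu}{77}\Big\}\;\le\;\sup_{t\ge0}I(t)\;\le\;N(\Gamma_0+\nu).\tag{11}$$

The proof is given in the Supplemental materials. Independent droplets would have the peak intensity $N\Gamma_0$. When $\nu\gg\Gamma_0$, Eq. (11) gives, up to universal factors,

$$\sup_tI\;\asymp\;\begin{cases}\beta\,\Gamma_0\,N^2, & \beta N\Gamma_0M\lesssim1,\\[2pt] \sqrt{\beta\Gamma_0/M}\;N^{3/2}, & \beta N\Gamma_0M\gtrsim1.\end{cases}$$

The $N^2$ law therefore requires no tuning of $\beta$. It ends at $N\sim1/(\beta\Gamma_0M)$, where the burst becomes faster than the wave can adjust. Atoms in a weakly damped cavity likewise radiate subquadratically [24].

Finally, we show that neither zero mass nor external randomness is needed. Give each droplet a phase that evolves by the doubling map, $\chi_{j,i+1}=2\chi_{j,i}\bmod1$, as an idealization of chaotic bouncing. On the interval $i\Delta\le t<(i+1)\Delta$, replace $\dot B_j$ by $+\Delta^{-1/2}$ if $\chi_{j,i}<1/2$, and by $-\Delta^{-1/2}$ otherwise. Equations (3) and (4) are then deterministic.

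**Proposition 3.** *Let the initial phases be independent and uniform on $[0,1]$. As $m,\Delta\to0$ with the other parameters fixed, the record of the deterministic system converges to that of the stochastic system with $m=0$.*

The proof is in the Supplemental materials. Because convergence in distribution is metrizable, our successive limits may be combined along a diagonal sequence. For every $N$, there are therefore deterministic pilot-wave systems, with positive mass, positive memory and smooth potentials, whose tunneling statistics are arbitrarily close to Dicke's. The same holds for the two-atom law (2).

## Discussion

We have derived the two basic counting laws of superradiance from classical pilot-wave dynamics. Earlier hydrodynamic analogs established that the mean rate of a pair oscillates with distance. Theorems 1 and 2 give the joint distribution of all transition times, for a pair at any separation and for an array of any size. Theorem 3 gives the $N^2$ burst and identifies the array size at which memory limits it.

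The droplets have definite positions at all times. In the pair, the symmetric and antisymmetric atomic states correspond simply to which droplet tunneled first. The counting statistics (1) and (2) are thus compatible with a classical mechanism, and cannot by themselves certify non-separability. We make no claim about measurements of atomic coherence or about Bell tests.

Our results have three limitations. First, they concern the stroboscopic model with an imposed potential, which neglects the finite speed of the waves. They are not a derivation of the curves computed in Ref. [10] with a potential-flow model over topography. Second, the unpredictability comes from the forcing, whether random or chaotic, and not from chaos generated by the pilot wave. Third, the limits are taken at fixed $N$ and require narrow wells. We have bounded the errors due to the ramp and to the memory, but not the rates of convergence in $\epsilon$, $m$ and $\Delta$. Whether a laboratory bath can approach this regime remains open.

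## Supplemental materials: Reduction to tunneling rates

We prove Proposition 1. Below, $C$ denotes constants independent of $\epsilon$. By Eq. (4), $\eta$, its spatial derivatives and their time derivatives are bounded by $C$. Solutions exist for all time, since $U_\epsilon$ is confining and the wave force is bounded.

A *leg* is the interval between consecutive events of one droplet, the first leg starting at $t=0$. We describe a leg from $0$ to $d$, during which $q\le d$. The other legs are treated by the reflection $q\mapsto d-q$.

**Step 1: passage functions.** Put $V=U_\epsilon+h_j$ and $\mathcal L_t=\epsilon^{-1}(T\partial_q^2-\partial_qV\,\partial_q)$. Define the measure

$$\pi_t(dz\,dy)=\frac\epsilon T\,e^{[V(y,t)-V(z,t)]/T}\,\mathbf 1_{z<y<d}\,dz\,dy,$$

and let $\pi$ be the same measure with $h_j=0$. The density of $\pi_t$ relative to $\pi$ is bounded by $C$, as are its reciprocal and its time derivative.

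The measure $\pi$ converges weakly to $Z_0\,\delta_0\otimes\rho$. Indeed, the part with $y<0$ vanishes by (H3). The remainder is the product of the measures in (H1) and (H2), restricted to $z<y$. The limiting product gives no mass to the line $z=y$, because $\rho$ has no atom at $0$ or $d$.

Set $r_j(t)=1/\pi_t(y>0)$. Weak convergence is uniform over bounded families of equi-Lipschitz functions. Hence, uniformly in time and over all paths,

$$r_j-\Gamma_j^\downarrow\to0,\qquad 1/C\le r_j\le C,\tag{S1}$$

where $\Gamma_j^\downarrow$ is Eq. (5) evaluated on the actual wave. For $q\le d$, define

$$\phi(q,t)=r_j(t)\big[\pi_t(y<q)-\pi_t(y<0)\big],$$

$$G(q)=\big|\pi(y<q)-\pi(y<0)\big|+\min\{1,|q|\},$$

$$\psi(q,t)=\iint_{y>q}G(z)\,\pi_t(dz\,dy).$$

Differentiation gives $\mathcal L_t\phi=r_j$ and $\mathcal L_t\psi=-G$. Also $\phi(0,t)=0$, $\phi(d,t)=1$ and $\phi\le1$. With $\kappa=\iint G(z)\,\pi(dz\,dy)$, the bounds on the density give

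$$|\phi|+|\partial_t\phi|\le CG\le C,\qquad 0\le\psi\le C\kappa,\qquad|\partial_t\psi|\le C\kappa.\tag{S2}$$

Moreover, $\kappa\to0$. To see this, fix a small $b>0$. The mass $\pi(|z|>b)$ tends to zero, while

$$\limsup_{\epsilon\to0}\ \sup_{|z|\le b}G(z)\le Z_0\,\rho([0,b])+b,$$

and the right side vanishes as $b\to0$.

**Step 2: time spent outside the wells.** Let $\sigma$ be the duration of the leg, truncated at a fixed value. The functions $\phi$ and $\psi$ are adapted and continuously differentiable in $t$, so Itô's formula applies. Integrating over the truncated leg and using Eqs. (S1) and (S2), we find

$$\Big\langle\int G\,dt\Big\rangle\le C\kappa\,(1+\langle\sigma\rangle),\qquad \frac{\langle\sigma\rangle}{C}\le1+C\Big\langle\int G\,dt\Big\rangle .$$

For small $\kappa$, these inequalities give $\langle\sigma\rangle\le C$, independently of the truncation. Every leg is therefore almost surely finite, and

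$$\Big\langle\int_{\rm leg}G(q_j(t))\,dt\Big\rangle\le C\kappa.\tag{S3}$$

**Step 3: independent clocks.** We use an approximate form of the time-change argument for point processes [25]. Let $E_{ji}$ be the integral of $r_j$ over the $i$th leg of droplet $j$. Fix $K$ and numbers $s_{ji}\ge0$ for $i\le K$. During the $i$th leg, which begins at time $S$, define

$$Q_j(t)=\Big[\prod_{l<i}(1+s_{jl})e^{-s_{jl}E_{jl}}\Big]\,e^{-s_{ji}\int_S^tr_j}\,\big[1+s_{ji}\,\phi(q_j(t),t)\big].$$

Hold $Q_j$ constant after the $K$th leg. The boundary values of $\phi$ make $Q_j$ continuous. It is also bounded, and $Q_j(0)=1$.

By Itô's formula, the drift of $Q_j$ is a bounded factor times

$$-s_{ji}r_j(1+s_{ji}\phi)+s_{ji}(r_j+\partial_t\phi)=s_{ji}\,\partial_t\phi-s_{ji}^2\,r_j\,\phi .$$

By Eq. (S2), this is at most $CG$ in absolute value. Different $Q_j$ have zero covariation, since the $B_j$ are independent. Applying Eq. (S3) to the drift of $\prod_jQ_j$ gives

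$$\Big|\Big\langle\prod_{j}\prod_{i\le K}(1+s_{ji})\,e^{-s_{ji}E_{ji}}\Big\rangle-1\Big|\le C\kappa\to0 .$$

The $E_{ji}$ therefore converge jointly in distribution to independent exponential variables of mean one.

**Step 4: identification of the limit.** Let $\tilde\eta$ solve Eq. (4) with each droplet placed in its current well, and let $t_K$ be the time of the $K$th event overall. Since $W$ is bounded and Lipschitz,

$$\sup_{x,\;t\le t_K}|\eta-\tilde\eta|\le C\sum_j\sum_{i\le K}\int_{\text{leg }i}G(q_j)\,dt .$$

The right side tends to zero in mean by Eq. (S3). The rates (5) are Lipschitz functions of the wave in the supremum norm. With Eq. (S1), it follows that up to time $t_K$, each $r_j$ equals the rate (5) evaluated on $\tilde\eta$, with an error whose supremum tends to zero in probability.

A leg ends when the integral of $r_j$ over it reaches $E_{ji}$. The reduced process is constructed by the same rule, with no error and with independent exponential thresholds. By Skorokhod's representation theorem [26], we may assume that the thresholds and the errors converge almost surely.

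We now argue by induction on the events. Suppose that the first $i<K$ event times and labels converge. Until the next event the states $\theta_l$ are fixed, so $\tilde\eta$ and the integrated rates converge locally uniformly. The rates are bounded below, and in the reduced process the thresholds are almost surely reached at distinct times. The next event time and its label therefore converge as well.

The reduced process has bounded rates. Convergence of the first $K$ events for every $K$ thus gives convergence on bounded time intervals. $\square$

**An explicit potential.** Let $b=\epsilon$ in fixed units of length, and define

$$U_\epsilon(q)=\begin{cases}-T\ln\big(Z_0T/\epsilon b\big), & 0\le q\le b,\\ -F_0\,q, & b<q\le w,\\ \tfrac12T\ln\epsilon, & w<q<d-b,\\ -T\ln\big(Z_dT/\epsilon b\big), & d-b\le q\le d.\end{cases}$$

Continue it by $U_\epsilon(0)+T(q/b^2)^4$ for $q<0$, and likewise beyond $d$. Smooth each junction over a length $b^2$, keeping within the range of the adjacent values.

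In (H1), the two wells contribute $Z_0$ and $Z_d$, and all other parts vanish. In (H2), only the ramp contributes in the limit. The integrals in (H3) are $O(\epsilon b^4)$.

## Supplemental materials: Height of the burst

We prove Theorem 3. Write $v=1+\beta a$ and $I_*=\sup_tI(t)$, and note that $0\le a\le n\le N$.

**Upper bound.** Since $I=\Gamma_0\langle(N-n)v\rangle$ and $(N-n)a\le N^2/4$, Eq. (10) gives

$$I\le N\Gamma_0+\tfrac14N\nu(1+\nu M).$$

This proves the bound when $\nu M\le3$.

For $\nu M>3$, hold one droplet in its excited well, and let $\Gamma_0+y(t)$ be the rate that it would experience. This rate is independent of the droplet's own exponential threshold. The density of its tunneling time is therefore

$$\frac{I(t)}N=\Big\langle\big(\Gamma_0+y(t)\big)\,e^{-\int_0^t(\Gamma_0+y)}\Big\rangle .$$

Here $y(0)=0$ and $0\le\dot y\le D$, where $D=\beta N\Gamma_0/M$. Hence $\int_0^ty\ge y(t)^2/2D$, and

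$$\frac IN\le\Gamma_0+\sup_{y\ge0}\,y\,e^{-y^2/2D}=\Gamma_0+\nu\sqrt{\frac{1+\nu M}{e\,\nu M}}\le\Gamma_0+\nu .$$

**Lower bound.** First, $I(0)=N\Gamma_0$. If $1+\nu M>\beta N/8$, then Eq. (10) gives $\nu<8\Gamma_0$ and there is nothing more to prove. We therefore assume that $1+\nu M\le\beta N/8$.

Define

$$Y=1+\beta n+\nu Mv,\qquad Y_0=1+\nu M,\qquad z(t)=Y_0e^{\nu t}.$$

The generator $\mathcal G$ of the process (9) satisfies, by Eq. (10),

$$\mathcal GY=\beta\Gamma_0(N-n)v+\beta\nu(n-a)=\nu Y-\beta\Gamma_0nv .$$

Since $\beta n\le Y$ and $v\le Y/Y_0$, we have

$$\nu Y-\frac{\nu Y^2}{\beta N}\le\mathcal GY\le\nu Y.\tag{S4}$$

The jumps of $Y$ have size $\beta$ and occur at a rate at most $N\Gamma_0v\le\nu Y/\beta$. Thus $\mathcal GY^2\le2\nu Y^2+\beta\nu Y$. Integrating these upper bounds, and using $\beta\le1\le Y_0$, gives

$$\langle Y\rangle\le z,\qquad\langle Y^2\rangle\le(Y_0^2+\beta Y_0)e^{2\nu t}\le2z^2 .$$

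Integrating the lower bound in Eq. (S4) now gives $\langle Y\rangle\ge z-2z^2/(\beta N)$. Substituting back into Eq. (S4),

$$\frac{d\langle Y\rangle}{dt}\ge\nu\Big(z-\frac{4z^2}{\beta N}\Big).$$

Choose $t_*\ge0$ such that $z(t_*)=\beta N/8$. Since $d\langle Y\rangle/dt=\beta I+\beta\nu\langle n-a\rangle$, we obtain

$$I_*+\nu\,\langle n(t_*)\rangle\ge\frac{N\nu}{16}.\tag{S5}$$

Let $s=(\ln4)/\nu$. If $t_*\ge s$, then $\langle n(t_*-s)\rangle\le z(t_*-s)/\beta=N/32$, and so

$$\langle n(t_*)\rangle\le\frac N{32}+sI_* .$$

If $t_*<s$, the same inequality holds because $\langle n(t_*)\rangle\le t_*I_*$. Equation (S5) then yields $(1+\ln4)I_*\ge N\nu/32$. Finally, $32(1+\ln4)<77$. $\square$

## Supplemental materials: Inertia and deterministic forcing

We prove Proposition 3. The binary digits of a uniform random variable are independent and unbiased. By Donsker's theorem [26], the time integral $B_j^\Delta$ of the deterministic forcing converges in distribution to $B_j$. By Skorokhod's representation theorem, we may take the convergence to be almost sure and locally uniform.

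Let $\mathcal F_j[q](t)$ be the sum of the potential and wave forces, regarded as a functional of the past paths of all droplets. By Eq. (4), it is Lipschitz in the supremum norm on bounded sets of paths. The stochastic solution with $m=0$ satisfies $q_j-q_j(0)=y_j$, where

$$y_j(t)=\frac1\epsilon\int_0^t\mathcal F_j[q]\,ds+\sqrt{\frac{2T}{\epsilon}}\,B_j(t).$$

Integrating Eq. (3) from rest shows that the deterministic solution $\hat q$ satisfies

$$\hat q_j-q_j(0)=k_m*\hat y_j,\qquad k_m(t)=\frac\epsilon m\,e^{-\epsilon t/m}.$$

Here $\hat y_j$ is defined like $y_j$, with $\hat q$ and $B_j^\Delta$ in place of $q$ and $B_j$.

The kernel $k_m$ is positive with unit integral. Since $y_j$ is continuous and vanishes at $t=0$, we have $k_m*y_j\to y_j$ locally uniformly as $m\to0$. Put $\mathcal E(t)=\max_j\sup_{s\le t}|\hat q_j-q_j|$. On a bounded time interval, and for as long as $\mathcal E\le1$,

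$$\mathcal E(t)\le o(1)+C'\int_0^t\mathcal E(s)\,ds,$$

where $C'$ depends on the limiting path but not on $m$ or $\Delta$. Gronwall's inequality gives $\mathcal E\to0$.

The limiting diffusion has nondegenerate noise and locally bounded drift. It therefore almost surely crosses the level $0$ or $d$ immediately upon reaching it. At such paths, the successive hitting times are continuous under uniform convergence, so the records converge. $\square$
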